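\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathcal C}
\newcommand{\A}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\spn}{\operatorname{span}}

\title{The fourth level of the Clifford hierarchy is Ulam stable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the $99\%$ inverse theorem for the Pauli uniformity norm of order five, for qubits and in every other prime local dimension. A unitary whose fourfold Pauli derivatives are almost scalar on average is close to the fourth level of the Clifford hierarchy, with a linear bound that does not depend on the number of qubits. The main ingredient is an exact rigidity theorem: if a unitary conjugates most Pauli operators into the third level, then it conjugates all of them into the third level.

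As an application, we obtain a tolerant tester for the fourth level whose query complexity is independent of the number of qubits.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A phase function on $\F_p^n$ whose derivatives of some fixed order are almost constant is close to a polynomial phase \cite{AKKLR,ET}. This is a stability theorem in the sense of Ulam, and it underlies low-degree testing. We study its noncommutative counterpart. Functions are replaced by unitaries on $n$ qubits or qudits, translations by conjugations with Pauli operators, and polynomials of degree $k$ by the level $\C_k$ of the Clifford hierarchy of Gottesman and Chuang \cite{GC}.

Bu, Gu and Jaffe \cite{BGJ} introduced the corresponding analogues $\|\cdot\|_{P^{k+1}}$ of the Gowers norms. They showed that $\C_k$ is the set of unitaries with $\|U\|_{P^{k+1}}=1$, and they proposed a test for the hierarchy on this basis. The test is sound, uniformly in $n$, exactly if near-extremizers are close to $\C_k$. For $k=1$ this follows from Fourier analysis. For the Clifford group $\C_2$, see Low \cite{Low} and Hinsche et al.\ \cite{HBDEBH}. Bao, Bri\"et, Castro-Silva, van Dordrecht and Helsen \cite{BBCDH} settled $k=3$ and left the higher levels open; see also the survey \cite{BCDG}. Their induction needs $\C_{k-1}$ to be a group, which fails from $k=4$ on.

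Our main result (Theorem A, proved as Theorem \ref{thm:main}) settles the case $k=4$: the squared distance from $U$ to $\C_4$ is comparable to $1-\|U\|_{P^5}$, uniformly in $n$. As an application, $\C_4$ admits a tolerant tester with $O(1/\eps)$ queries, see Corollary \ref{cor:test}. We do not settle the levels $k\geq5$.

The failure of the group property causes two problems. The first is to turn approximate relations between elements of $\C_3$ into exact ones, and it has a short solution (Lemma \ref{lem:three}). This produces a unitary that conjugates \emph{most} Pauli operators into $\C_3$. The second problem is to pass from most to all, which is Theorem B. A direct appeal to the Schwartz--Zippel lemma is not available, because already gates in $\C_3$ can have unbounded algebraic degree \cite{HRT}. The case of qubits is the delicate one, as there is no Weil representation of the symplectic group to linearize the Clifford operators. We get around this by working with invariant subalgebras, and by showing that the sign of a commutator of Clifford operators is an Arf invariant of bounded degree.

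\medskip

The proof of Theorem B shows along the way that the unitary is generalized semi-Clifford. For gates that are already known to lie in $\C_4$, this is a recent theorem of Marcus, Subramanian and Dall'Agnol \cite{MSD} and of Wang and Zhang \cite{WZ}. We need it under a weaker hypothesis and give an independent proof. The statement fails from the fifth level on \cite{dSL,WZ}. There is also a related stability theory for approximate representations and polynomial maps of groups \cite{GH,dCOT,JT}, whose connection with the hierarchy is explained in \cite{JU}.

\medskip

The paper is organized as follows. Section \ref{sec:prelim} states the results precisely and develops the required facts on families of bounded degree. Section \ref{sec:rigid} contains the proof of Theorem B and is the heart of the paper. In Section \ref{sec:stable} we deduce Theorem A, following the inductive scheme of \cite{ET,BBCDH}. Section \ref{sec:test} gives the tester, and Section \ref{sec:open} lists open problems.

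\section{Preliminaries}\label{sec:prelim}

\subsection{Definitions and notation}

Fix a prime $p$ and put $\zeta=e^{2\pi i/p}$. Constants, and the word \emph{bounded}, may depend on $p$ but never on $n$. We write $\T$ for the unit scalars, $\tau$ for the normalized trace, $\|A\|_2=\tau(A^*A)^{1/2}$, and $[A,A']=AA'A^*A'^*$ for unitaries. We use the bi-invariant pseudo-metric
\[
d(U,V)=\min_{\lambda\in\T}\|U-\lambda V\|_2=\bigl(2-2|\tau(V^*U)|\bigr)^{1/2}.
\]
Note that $\frac12d(U,V)^2\leq1-|\tau(V^*U)|^2\leq d(U,V)^2$.

On $\ell^2(\F_p^n)$ let $\mathsf X^a\ket x=\ket{x+a}$ and $\mathsf Z^b\ket x=\zeta^{b\cdot x}\ket x$. For $w=(a,b)\in\F_p^{2n}$ put $P_w=\mathsf X^a\mathsf Z^b$. Then
\[
P_uP_v=\zeta^{\beta(u,v)}P_{u+v},\qquad [P_u,P_v]=\zeta^{\omega(u,v)},
\]
where $\beta$ is bilinear and $\omega(u,v)=\beta(u,v)-\beta(v,u)$ is symplectic. The \emph{Clifford hierarchy} is defined by
\[
\C_1=\{\lambda P_w:\lambda\in\T,\ w\in\F_p^{2n}\},\qquad
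\C_{k+1}=\{U:U\C_1U^*\subset\C_k\}.
\]
The levels increase, $\C_1$ is the Pauli group and $\C_2$ is the Clifford group. For $k\geq2$, the set $\C_k$ is invariant under left and right multiplication by $\C_2$.

Put $\partial_wU=[P_w,U]$ and
\[
\delta_k(U)=1-\E_{w_1,\dots,w_k}\bigl|\tau(\partial_{w_k}\cdots\partial_{w_1}U)\bigr|^2 .
\]
In the notation of \cite{BBCDH}, this is $1-\|U\|_{P^{k+1}}^{2^{k+1}}$. The name ``norm'' is traditional; the triangle inequality fails from order five on \cite{Un}.

\begin{definition}
The $k$-th level is \emph{Ulam stable} if for every $\eps>0$ there is $\delta>0$, independent of $n$, such that $\delta_k(U)\leq\delta$ implies $d(U,\C_k)\leq\eps$.
\end{definition}

\begin{theorema}
The fourth level is Ulam stable. More precisely, there is a constant $K$ such that $d(U,\C_4)^2\leq K\delta_4(U)$ for all $n$ and all unitaries $U$.
\end{theorema}

\begin{theoremb}
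There is $\eps_0>0$, independent of $n$, with the following property. If $UP_wU^*\in\C_3$ for a proportion at least $1-\eps_0$ of all $w$, then $U\in\C_4$.
\end{theoremb}

A \emph{frame} is a unitary conjugate $F$ of the Pauli group. The quotient $\bar F=F/\T$ is a symplectic space over $\F_p$. Subgroups $V$ of a frame are assumed to contain $\T$, unless stated otherwise, and $V^\perp$ denotes the centralizer of $V$ in $F$. Representatives of $\bar F$ form an orthonormal basis of the matrix algebra. They are joint eigenvectors, with distinct characters, for the conjugation action of $F$. This gives two facts that we use throughout.
\begin{enumerate}
\item[(F1)] A unitary that commutes with every element of $F$ up to a scalar belongs to $F$.
\item[(F2)] A subspace invariant under conjugation by $F$ is spanned by elements of $F$. An invariant unital $*$-subalgebra is the span of a subgroup $V$, and its commutant is the span of $V^\perp$.
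\end{enumerate}

\subsection{Families of bounded degree}

A map between abelian groups has \emph{degree at most $m$} if all its differences of order $m+1$ vanish. The targets will be $\F_p$-vector spaces and $\T$. We need three facts.
\begin{enumerate}
\item[(D1)] If $f$ and $g$ have finite degree, then $\deg(g\circ f)\leq\deg g\cdot\deg f$; see \cite[Theorem 4.2 of the arXiv version]{AM}.
\item[(D2)] A map of two variables that has degree at most $m$ in each variable separately has degree at most $2m$.
\item[(D3)] A map of degree at most $m$ on a finite group that is trivial on a proportion greater than $1-2^{-m-1}$ of the points is trivial.
\end{enumerate}
For (D2), split each difference into differences in the two variables. For (D3), a random cube of dimension $m+1$ based at $x$ expresses $f(x)$ through $2^{m+1}-1$ values at uniformly distributed points.

For a Clifford unitary $c$, write $cP_wc^*=\epsilon_c(w)P_{S_cw}$. Then $S_c$ is symplectic, so the entries of $S_c^{-1}$ are linear in those of $S_c$. The map $\epsilon_c$ has degree at most $2$. We call a family $(c_x)$ of Clifford unitaries, indexed by an $\F_p$-vector space, \emph{tame} if the maps
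\[
x\mapsto\bigl(S_{c_x}w,\epsilon_{c_x}(w)\bigr)
\]
have bounded degree, uniformly in $w$. By (D1) and (D2), tameness is preserved by products of two families and by substitutions of bounded degree.

A unitary is \emph{monomial} if it has the form $g\ket x=\alpha_g(x)\ket{gx}$. Its \emph{degree} is that of the map $x\mapsto(gx,\alpha_g(x))$.

\begin{lemma}\label{lem:block}
Let $X=\F_p^r$, and let $g=\sum_{x\in X}\ket{gx}\bra x\otimes g(x)$ be a unitary on $\ell^2(X)\otimes\ell^2(\F_p^{n-r})$ whose blocks $g(x)$ are Clifford. Assume that $g,g^*\in\C_3$. Then $x\mapsto gx$ has degree at most $2$ and the family $(g(x))$ is tame. If $r=n$, then $g$ is monomial of bounded degree.
\end{lemma}

\begin{proof}
The diagonal entries of a diagonal Clifford unitary form a map of degree at most $2$, since its commutators with the shifts are diagonal Pauli operators. Applying this to $g^*(\mathsf Z^b\otimes1)g$ gives the first claim.

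Next, the unitary
\[
g(1\otimes P_w)g^*=\sum_y\ket y\bra y\otimes\alpha(y)P_{v(y)}
\]
is Clifford. Its commutators with the operators $1\otimes P_{w'}$ are Pauli, so $v$ is affine. Then $\sum_y\ket y\bra y\otimes P_{v(y)}$ is Clifford, and hence $\alpha$ has degree at most $2$. Since $v(gx)=S_{g(x)}w$ and $\alpha(gx)=\epsilon_{g(x)}(w)$, the family is tame.

Finally, let $r=n$. The monomial Clifford unitary $h=g\mathsf X^ag^*$ permutes the basis affinely, and so $\alpha_h$ has degree at most $2$. As $\alpha_h(gx)=\alpha_g(x+a)/\alpha_g(x)$, the degree of $\alpha_g$ is at most $5$.
\end{proof}

The next lemma finds coordinates of bounded degree on a monomial frame. These coordinates are in general not linear. The symmetry behind it is familiar from the theory of abelian regular subgroups of the affine group \cite{CDS}.

\begin{lemma}\label{lem:param}
Let $B$ be a frame consisting of monomial unitaries of bounded degree. There are representatives $b_t$, $t\in\F_p^{2n}$, one for each class of $\bar B$, with the following property. If $A_t$ is a word of bounded length in $b_t$, $b_t^*$ and fixed Pauli operators, then $(t,x)\mapsto(A_tx,\alpha_{A_t}(x))$ has bounded degree.
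\end{lemma}

\begin{proof}
By (F2), the diagonal algebra is spanned by a subgroup $D\leq B$ with $\bar D$ Lagrangian. Let $D'\leq B$ be the abelian subgroup corresponding to a complementary Lagrangian. Since $B$ is irreducible, $\bar D'$ permutes the basis lines simply transitively. Let $a_y\in D'$ be the element with $a_y\ket0=\ket y$. Then
\[
a_y\ket x=a_ya_x\ket0=a_xa_y\ket0=a_x\ket y .
\]
Thus $(a_yx,\alpha_{a_y}(x))$ is symmetric in $x$ and $y$, and it has bounded degree by (D2).

The elements of $D$ that fix $\ket0$ form a group $\{z_s:s\in\F_p^n\}$ isomorphic to $\bar D$, and $\alpha_{z_s}(x)$ is a character in $s$. Put $b_{(y,s)}=a_yz_s$. Then the claim holds for $A_t=b_t$. It holds for $b_t^*$ because the inverse permutation is the $(p-1)$-st power and $\alpha_{b^*}(x)=\alpha_b(b^*x)^{-1}$. The general case follows from (D1).
\end{proof}

\begin{corollary}\label{cor:param}
If a frame $B$ consists of Clifford unitaries, then $\bar B$ has representatives $b_t$, $t\in\F_p^{2n}$, such that $t\mapsto S_{b_t}$ has bounded degree.
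\end{corollary}

\begin{proof}
A $p$-subgroup of the symplectic group preserves a Lagrangian. After conjugating by a Clifford unitary, we may therefore assume that $B$ is monomial. Its elements have bounded degree by Lemma \ref{lem:block}. Apply Lemma \ref{lem:param} to the words $[b_tP_wb_t^*,P_{w'}]=\zeta^{\omega(S_{b_t}w,w')}$.
\end{proof}

\subsection{Commutators of Clifford unitaries}

Commutation up to a scalar is visibly a condition of bounded degree. We need the same for exact commutation.

\begin{proposition}\label{prop:sign}
Let $(b_x)$ and $(c_x)$ be tame families with $b_x^p\in\T$ for all $x$. There is $\eta>0$, depending only on $p$ and the degree bounds, such that if $b_xc_x=c_xb_x$ for a proportion greater than $1-\eta$ of all $x$, then this holds for all $x$.
\end{proposition}

\begin{proof}
By (D3), applied to the tame families $(b_xc_x)$ and $(c_xb_x)$, the commutator $s_x=[b_x,c_x]$ is scalar for all $x$. By (D3) again, it suffices to show that $x\mapsto s_x$ has bounded degree. We drop the index $x$, write $W=\F_p^{2n}$, and put $S=S_b$ and $T=S_c$. These matrices commute.

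\smallskip\noindent
\emph{Case 1: $p$ is odd.}
Put $\tilde P_w=\zeta^{\beta(w,w)/2}P_w$, so that $\tilde P_u\tilde P_v=\zeta^{\omega(u,v)/2}\tilde P_{u+v}$. The Weil representation is a linear representation $\mu$ of the symplectic group with $\mu(S)\tilde P_w\mu(S)^*=\tilde P_{Sw}$, see \cite{Ge}. Up to scalars, $b=\tilde P_u\mu(S)$ and $c=\tilde P_v\mu(T)$. Since
\[
\zeta^{\omega(u,Sw)}=\epsilon_b(w)\,\zeta^{(\beta(w,w)-\beta(Sw,Sw))/2},
\]
the vector $u$ has bounded degree in $x$, and so does $v$. Comparing $bc$ with $cb$ gives $s=\zeta^{(\omega(u,Sv)-\omega(v,Tu))/2}$.

\smallskip\noindent
\emph{Case 2: $p=2$.}
Here $s=\pm1$, because $b^2$ is scalar. We first write $s$ as a Gauss sum. For $z=(u,v)\in W^2$ put
\[
\Pi(z)=(bP_ub^*)\,P_v\,P_u^*\,(cP_v^*c^*)=\theta(z)P_{Dz},\qquad Dz=(S+1)u+(T+1)v.
\]
The scalar $\theta(z)$ is a fourth root of unity of bounded degree in $x$. We have $\E_vP_vAP_v^*=\tau(A)$ for every matrix $A$, and $c=\sum_u\tau(P_u^*c)P_u$. Hence $\sum_z\Pi(z)=|W|\,bcb^*c^*$. Applying the linear functional that sends every $P_w$ to $1$, we obtain
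\begin{equation}\label{eq:gauss}
\sum_{z\in W^2}\theta(z)=|W|\,s .
\end{equation}

Write $\Pi(z)=A_1A_2A_3A_4$ as above, and $\Pi(z')=A_1'A_2'A_3'A_4'$. Then
\[
\Pi(z+z')=A_1A_1'A_2A_2'A_3'A_3A_4'A_4,
\]
since the signs arising from $P_{u+u'}$ and from $P_{v+v'}$ each occur twice. Moving the primed factors to the right gives $\theta(z+z')=\theta(z)\theta(z')(-1)^{\Gamma(z,z')}$, where
\[
\Gamma(z,z')=\omega(Tv,u')+\omega(u+(T+1)v,v')+\omega(Dz,Su')+\beta(Dz,Dz').
\]
In particular, the bilinear form $\Gamma$ is symmetric.

The main point is that the inverse of $\Gamma$ has bounded degree as well. Define $J$ by $\beta(w,w')=\omega(Jw,w')$. With respect to $\omega\oplus\omega$, the form $\Gamma$ is represented by $L+MD$, where
\begin{align*}
L(u,v)&=\bigl(Tv,\ u+(T+1)v\bigr),\\
Mw&=\bigl(S^{-1}w+(S^{-1}+1)Jw,\ (T^{-1}+1)Jw\bigr).
\end{align*}
We have $L^{-1}(a,a')=(a'+(1+T^{-1})a,\,T^{-1}a)$, and therefore
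\[
DL^{-1}(a,a')=(S+1)a'+S(1+T^{-1})a .
\]
Since $ST=TS$, it follows that $1+DL^{-1}M=T^{-1}$. Thus
\[
(L+MD)^{-1}=L^{-1}+L^{-1}MTDL^{-1}.
\]
From now on we identify $\Gamma$ with its Gram matrix. Both $\Gamma$ and $\Gamma^{-1}$ have bounded degree in $x$.

Write $\theta(z)=i^{\lambda(z)}(-1)^{q(z)}$ with $\lambda(z),q(z)\in\{0,1\}$. Then $\lambda(z)=\Gamma(z,z)$ is linear, and $q$ is a quadratic form with polar form $\Gamma'=\Gamma+\lambda\lambda^{\mathsf T}$. As $(-1)^q=\operatorname{Re}\theta+\operatorname{Im}\theta$, equation \eqref{eq:gauss} gives $\sum_z(-1)^{q(z)}=|W|\,s$. Hence $q$ is nondegenerate and $s=(-1)^{\operatorname{Arf}(q)}$. Put $y=\Gamma^{-1}\lambda$. We have $\lambda(y)=0$, since otherwise $\Gamma'y=0$. So $\Gamma'^{-1}=\Gamma^{-1}+yy^{\mathsf T}$ has bounded degree. Every map from the fourth roots of unity to $\F_2$ has degree at most $3$. Therefore the upper triangular matrix $A$ with $q(z)=z^{\mathsf T}Az$ has bounded degree too.

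It remains to use a classical formula, compare \cite[\S7]{KMRT}. In dimension $2l$,
\[
\operatorname{Arf}(q)=e_2(\Gamma'^{-1}A)+\binom l2 ,
\]
where $e_2$ is the second coefficient of the characteristic polynomial. To verify it, pass to a symplectic basis with partner indices $i\leftrightarrow\bar i$. The $(i,j)$ entry of $\Gamma'^{-1}A$ is then $A_{\bar ij}$. Exactly $l$ diagonal entries equal $1$, and they contribute $\binom l2$ to $e_2$. For $j\neq i,\bar i$, the off-diagonal contributions of $\{i,j\}$ and $\{\bar i,\bar j\}$ cancel. The pairs $\{i,\bar i\}$ contribute $\sum A_{ii}A_{\bar i\bar i}=\operatorname{Arf}(q)$. As $e_2$ is quadratic in the matrix entries, $s$ has bounded degree.
\end{proof}

\section{Rigidity of frames in the third level}\label{sec:rigid}

Let $F=\C_1$ and let $B$ be another frame. For $g\in\bar B$ write $F^g=gFg^*$. Call $F^g$ and $F^h$ \emph{adjacent} if they normalize each other, and put
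\[
\Sigma=\{g\in\bar B:g,g^*\in\C_3\}.
\]
Then $F^g$ and $F^h$ are adjacent exactly if $h\in g\Sigma$. Throughout this section we assume that $\Sigma$ has density at least $1-\eps$, where $\eps>0$ is a sufficiently small constant. In particular, any two of the frames have a common neighbour, and every element of $\bar B$ is a product of two elements of $\Sigma$. Let $G$ be the group generated by $F$ and $B$. It acts on operators by conjugation. Our goal is to prove $B\subset\C_3$, and we proceed in four steps.

\emph{Step 1:} A Pauli operator that lies in most of the frames $F^h$ lies in all of them (Lemma \ref{lem:core}).

\emph{Step 2:} With respect to a maximal invariant abelian algebra, $G$ has Clifford blocks (Proposition \ref{prop:blocks}). Hence $G$ acts on a bundle of symplectic spaces.

\emph{Step 3:} Invariance of a subbundle passes from most frames to all of them (Lemma \ref{lem:bundle}). Together with modular representation theory, this shows that the blocks are one-dimensional (Proposition \ref{prop:monomial}).

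\emph{Step 4:} The frame $B$ is now monomial, and Lemma \ref{lem:param} applies.

\begin{lemma}\label{lem:core}
If $z\in F^h$ for more than three quarters of all $h\in\bar B$, then $z\in F^h$ for all $h$.
\end{lemma}

\begin{proof}
Write $z^a=aza^*$ for $a\in\bar B$, and let $\mathcal V$ be the span of these conjugates. Any two of them lie in a common frame, so they are proportional or orthogonal. Thus $\dim\mathcal V$ is the number of lines $\mathbb Cz^a$.

Let $A\subset\bar B$ be the support of $z$ in the basis given by $B$. By (F2), $\mathcal V$ is spanned by $A$. The stabilizer of the line $\mathbb Cz$ is the orthogonal complement of $AA^{-1}$. Hence $|A|=\dim\mathcal V=|\langle AA^{-1}\rangle|$, and $A$ is a coset of a subgroup. Consequently $\mathcal V\mathcal V^*\mathcal V\subset\mathcal V$, and $\dim\mathcal V$ is a power of $p$.

For each $h$, the set $\Lambda_h=(F^h\cap\mathcal V)/\T$ is therefore a coset of a subgroup of $F^h/\T$. It contains more than three quarters of the lines $\mathbb Cz^a$, and its size is a power of $p$. So $|\Lambda_h|=\dim\mathcal V$. Thus $\Lambda_h$ spans $\mathcal V$, and $\mathcal V$ is invariant under $F^h$.

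Fix $g\in\bar B$, $Q\in F$ and $Q'\in F^g$. The commutator $[Q,Q']$ commutes with every element of $F\cap F^g$, and so with more than half of the coset $\Lambda_1$. Its centralizer is a group, so it commutes with all of $\Lambda_1$. Thus the actions of $F$ and $F^g$ on $\mathcal V$ commute. It follows that $F$ preserves each joint eigenline of $F^g$ in $\mathcal V$, in particular $\mathbb Cz'$ for every $z'\in F^g\cap\mathcal V$. By (F1), $\Lambda_g=\Lambda_1$ for all $g$. Since $z$ lies in some $F^h$, it lies in all of them.
\end{proof}

Put $Z=\bigcap_hF^h$ and let $R=Z\cap Z^\perp$ be its center. Both groups are normal in $G$. Let $\A$ be maximal among the $G$-invariant abelian $*$-algebras containing $R$. By (F2), $\A$ is the span of an abelian subgroup $V\leq F$. After conjugating by a Clifford unitary, we may assume that the Hilbert space is $\ell^2(X)\otimes\mathcal H_0$, where
\[
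X=\F_p^r,\qquad \mathcal H_0=\ell^2(\F_p^{n-r}),\qquad \A=\ell^\infty(X)\otimes1 .
\]
Every $g\in G$ then has the form $g=\sum_x\ket{gx}\bra x\otimes g(x)$. From now on, $W=\F_p^{2(n-r)}$ labels the Pauli operators on $\mathcal H_0$.

\begin{proposition}\label{prop:blocks}
For all $g\in G$ and $x\in X$, the block $g(x)$ is a Clifford unitary.
\end{proposition}

\begin{proof}
Let $h\in\Sigma$. By (F1), the fixed space of $F^h$ acting on $\bar F$ is $(F\cap F^h)/\T$. Its orthogonal complement is spanned by the commutators of $F$ with $F^h$, and these lie in $F\cap F^h$. Thus
\[
(F\cap F^h)^\perp\subset F^h ,
\]
where the complement is taken in $F$. Given $g\in\bar B$, Lemma \ref{lem:core} yields $\bigcap_{h\in\Sigma\cap g\Sigma}(F\cap F^h)^\perp\subset Z$. Taking complements, we obtain
\[
Z^\perp\subset\langle F\cap F^h:h\in\Sigma\cap g\Sigma\rangle .
\]
The right-hand side normalizes $F^g$, and so does $Z$. Therefore $V^\perp\subset R^\perp=ZZ^\perp$ normalizes \emph{every} frame $F^g$.

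Put $N_g=gV^\perp g^*=F^g\cap\A'$. We have shown that $N_g$ normalizes $F^h$ for all $g$ and $h$. Hence $[N_g,F^h]\subset F^h\cap\A'=N_h$. So the group $N$ generated by all $N_g$ is normal in $G$. Moreover, $N/\T$ is a product of normal $p$-subgroups, and thus a finite $p$-group. The blocks $N(x)$ form a group of Clifford unitaries on $\mathcal H_0$ that contains the Pauli group.

Let $W_0(x)\subset W$ be the fixed space of $N(x)$. By (F1), the Pauli operators with labels in $W_0(x)$ are exactly the unitaries that commute with $N(x)$ up to scalars. Since $g(x)N(x)g(x)^*=N(gx)$ for $g\in G$, conjugation by $g(x)$ carries these operators to the corresponding ones at $gx$. Taking for $g$ a shift of $X$, we see that $W_0(x)=W_0$ does not depend on $x$. The algebra $\ell^\infty(X)\otimes\spn\{P_w:w\in W_0\}$ is thus $G$-invariant, and so is its center. By maximality of $\A$, the subspace $W_0$ is nondegenerate. The $p$-group $N(x)/\T$ then acts on $W_0^\perp$ without nonzero fixed vectors, which forces $W_0=W$. So every $g(x)$ normalizes the Pauli group.
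\end{proof}

Write $S_g(x)=S_{g(x)}$. The group $G$ acts on the bundle $X\times W$ by $g(x,w)=(gx,S_g(x)w)$. Let $F_h$ be the image of $F^h$ in this action. The group $F_1$ consists of the translations $(x,w)\mapsto(x+a,w)$, and so each $F_h$ acts simply transitively on $X$.

By Lemma \ref{lem:block}, for every $g\in B$ the map $x\mapsto gx$ has bounded degree and the family $(g(x))$ is tame. Here we use that $g$ is a product of two elements of $\Sigma$.

The frame $B$ acts transitively on $X$. Since $\bar B$ is abelian, every point has the same stabilizer $B_0=B\cap\A'$. By (F2), $B_0$ is the centralizer of an abelian subgroup of $B$ that spans $\A$. Hence $B_0(x)$ is a frame on $\mathcal H_0$ for each $x$. Two elements of $B_0$ commute if and only if their blocks at $x$ commute. Moreover,
\begin{equation}\label{eq:transport}
h(x)\,b(x)\,h(x)^*\in\T\,b(hx)\qquad(h\in B,\ b\in B_0).
\end{equation}

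\begin{lemma}\label{lem:saturate}
There is a union $\Sigma'\subset\bar B$ of cosets of $\bar B_0$, of density $1-O(\eps)$, such that $F_1$ and $F_h$ normalize each other for all $h\in\Sigma'$.
\end{lemma}

\begin{proof}
Let $\eta>0$ be a small constant, and let $\Sigma'$ be the union of the cosets in which $\Sigma$ has density greater than $1-\eta$. Its density is at least $1-\eps/\eta$. Fix such a coset $g\bar B_0$ and a point $x_0$.

By \eqref{eq:transport}, for $b\in B_0$ each matrix $S_b(x)$ is the conjugate of $S_b(x_0)$ by a matrix independent of $b$. Apply Corollary \ref{cor:param} to the frame $B_0(x_0)$. We obtain elements $h_t=gb_t$ whose actions on the bundle represent those of the coset uniformly, and such that $t\mapsto S_{h_t}(x)^{\pm1}$ has bounded degree for every $x$.

Let $Q,Q'\in F$. The commutator $[h_tQh_t^*,Q']$ acts on $X$ in a way that is independent of $t$. On each fibre it acts by a product of four matrices $S_{h_t}(x)^{\pm1}$, taken at points $x$ that are independent of $t$. For a proportion greater than $1-\eta$ of all $t$, it acts as an element of $F_1$. That is, it translates $X$ and all these products equal $1$. By (D3), this holds for all $t$. The same argument applies to $h_t^*$.
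\end{proof}

A \emph{subbundle} is a family $E=(E_x)_{x\in X}$ of subspaces of $W$.

\begin{lemma}\label{lem:bundle}
There is a constant $\eta'>0$ with the following property. If a $B_0$-invariant subbundle $E$ is invariant under $F_h$ for a proportion greater than $1-\eta'$ of all $h$, then it is invariant under every $F_h$.
\end{lemma}

\begin{proof}
Put $\mathcal N_y=\spn\{P_w:w\in E_y\}$. The subbundle is invariant under $F_h$ exactly if $h^{-1}E$ is constant, that is, if the algebra $h(x)^*\mathcal N_{hx}h(x)$ does not depend on $x$.

The algebra $\mathcal N_y$ is invariant under the frame $B_0(y)$. By (F2), there is a subgroup $V_y\leq B_0$ with $\mathcal N_y=\spn\{b(y):b\in V_y\}$. Let $V_y^\perp$ be its centralizer in $B_0$. By \eqref{eq:transport},
\[
h(x)^*\mathcal N_{hx}h(x)=\spn\{b(x):b\in V_{hx}\},
\]
and the commutant of this algebra is $\spn\{c(x):c\in V_{hx}^\perp\}$. Therefore $E$ is invariant under $F_h$ if and only if
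\begin{equation}\label{eq:commute}
[b(h^{-1}y),\,c(h^{-1}y')]=1\qquad(y,y'\in X,\ b\in V_y,\ c\in V_{y'}^\perp).
\end{equation}

Fix $y,y',b,c$, and choose $g\in B$ with $gy=y'$. For uniform $h$, the point $x=h^{-1}y$ is uniform in $X$, and $h^{-1}y'=gx$. The families $(b(x))$ and $(c(gx))$ are tame, with degree bounds that do not depend on these choices. They commute for a proportion greater than $1-\eta'$ of all $x$. By Proposition \ref{prop:sign}, they commute for all $x$. Hence \eqref{eq:commute} holds for all $h$.
\end{proof}

\begin{proposition}\label{prop:monomial}
We have $W=0$. Thus $G$ consists of monomial unitaries.
\end{proposition}

\begin{proof}
Suppose that $W\neq0$. Let $E$ be a minimal nonzero subbundle invariant under $B_0$ and all $F_h$. Fix $x_0\in X$ and put $E_0=E_{x_0}$. In this proof all groups are replaced by their images in the action on the bundle, and $H_0$ denotes the stabilizer of $x_0$ in a group $H$. If $H$ is transitive on $X$, then $H$-invariant subbundles correspond to $H_0$-invariant subspaces of $W$. Likewise, $H$-invariant sections correspond to $H_0$-fixed vectors.

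Let $F^g$ and $F^{g'}$ be adjacent, and put
\[
J=F_gF_{g'},\qquad H=\langle F_h:h\in g\Sigma'\cap g'\Sigma'\rangle .
\]
Then $J$ is a $p$-group. By Lemma \ref{lem:saturate}, the groups $J$ and $H$ normalize each other, and $B_0$ normalizes $H$. If $\eps$ is small, Lemma \ref{lem:bundle} and the minimality of $E$ show that $E_0$ is an irreducible module for $H_0B_0$.

We claim that $E_0$ is a direct sum of pairwise non-isomorphic irreducible $H_0$-modules. It is semisimple by Clifford's theorem, as $H_0$ is normal in $H_0B_0$. Let $I$ be an isotypic component. Its irreducible submodules form a projective space over a finite field of characteristic $p$, so their number is $1$ modulo $p$. The stabilizer of $I$ in the $p$-group $B_0$ therefore preserves one of them, say $I_1$. The $B_0$-translates of $I_1$ span $E_0$, and the only one contained in $I$ is $I_1$. Hence $I=I_1$, which proves the claim.

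The group $J_0\cap H_0$ is a normal $p$-subgroup of $H_0$, so it acts trivially on the semisimple module $E_0$. Since $[J_0,H_0]\subset J_0\cap H_0$, the actions of $J_0$ and $H_0$ on $E_0$ commute. By the claim, $J_0$ preserves each irreducible summand. Its fixed space in such a summand is nonzero and $H_0$-invariant. Thus $J_0$ acts trivially on $E_0$.

The $J$-invariant sections of $E$ consequently form a space of dimension $\dim E_0$. The same is true for $F_g$ and for $F_{g'}$, so all three groups have the same invariant sections in $E$. As the adjacency graph is connected, some nonzero section is fixed by all $F_h$.

The $p$-group $\bar B$ acts on the space of all sections of $X\times W$ that are fixed by every $F_h$. Hence $G$ fixes a nonzero section. It is fixed by $F_1$, so it is a constant $w\in W$. Then $\A$ and $1\otimes P_w$ generate a $G$-invariant abelian algebra strictly larger than $\A$. This is a contradiction.
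\end{proof}

\begin{proof}[Proof of Theorem B]
Let $B=U\C_1U^*$. Then $\Sigma$ has density at least $1-2\eps_0$, so the preceding results apply if $\eps_0$ is small. By Proposition \ref{prop:monomial} and Lemma \ref{lem:block}, after a Clifford conjugation $B$ consists of monomial unitaries of bounded degree. Choose $b_t$ as in Lemma \ref{lem:param}. By (F1), we have $b_t\in\C_3$ if and only if
\[
[Q_4,[Q_3,[Q_2,b_tQ_1b_t^*]]]=1\qquad(Q_1,\dots,Q_4\in\C_1).
\]
For fixed $Q_1,\dots,Q_4$ and a fixed basis vector, the displacement and the phase of this word have bounded degree in $t$. They are trivial for a proportion at least $1-\eps_0$ of all $t$, and hence for all $t$ by (D3). Thus $B\subset\C_3$, which means that $U\in\C_4$.
\end{proof}

\section{Ulam stability for the fourth level}\label{sec:stable}

We begin with a two-variable form of the separation lemma of \cite{BBCDH}.

\begin{lemma}\label{lem:sep}
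If $A,A'\in\C_k$ and $d(A,A')<2^{1-k}$, then $A\in\T A'$.
\end{lemma}

\begin{proof}
Non-proportional Pauli operators have distance $\sqrt2$, which settles $k=1$. For $k\geq2$ and $Q\in\C_1$, we have $d(AQA^*,A'QA'^*)\leq2d(A,A')$. By induction, these two conjugates are proportional. So $A'^*A\in\C_1$ by (F1), and the case $k=1$ applies.
\end{proof}

The following lemma replaces the group property of the lower levels.

\begin{lemma}\label{lem:three}
If $A,A',A''\in\C_3$ and $d(AA',A'')<1/8$, then $AA'\in\T A''$.
\end{lemma}

\begin{proof}
For $Q\in\C_1$, the unitaries $c=A'QA'^*$ and $c'=A''QA''^*$ are Clifford. Hence $Ac$ and $c'A$ belong to $\C_3$, and
\[
d(Ac,c'A)=d(AcA^*,c')\leq2d(AA',A'')<\tfrac14 .
\]
By Lemma \ref{lem:sep}, $AcA^*\in\T c'$. Thus $A''^*AA'$ commutes with every $Q$ up to a scalar. It is therefore a Pauli operator at distance less than $1/8$ from $1$, and so it is scalar.
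\end{proof}

We can now prove Theorem A. The cases $k\leq3$ below are known, and we include them because they form the start of the induction.

\begin{theorem}\label{thm:main}
For $1\leq k\leq4$ there is a constant $K_k$ such that, for all $n$ and all unitaries $U$,
\[
4^{-k}\delta_k(U)\leq d(U,\C_k)^2\leq K_k\,\delta_k(U).
\]
\end{theorem}

\begin{proof}
We have $d(\partial_wU,\partial_wV)\leq2d(U,V)$, and the $k$-fold derivatives of an element of $\C_k$ are scalar. This gives the first inequality.

For the second, expansion in the Pauli basis gives
\[
1-\delta_1(U)=\sum_w|\tau(P_w^*U)|^4\leq\max_w|\tau(P_w^*U)| ,
\]
so we may take $K_1=2$.

Let $2\leq k\leq4$, and put $\delta=\delta_k(U)$ and $U_w=UP_wU^*$. Since $d^2\leq2$, we may assume that $\delta$ is smaller than any given constant. The quantity $\delta_{k-1}$ is unchanged by multiplication with a Pauli operator, so $\delta=\E_w\delta_{k-1}(U_w)$. By induction, there are $\varphi(w)\in\C_{k-1}\subset\C_3$ with
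\[
\E_w\,d(U_w,\varphi(w))^2\leq K_{k-1}\delta .
\]
Put $\eta=1/25$ and $\Omega=\{w:d(U_w,\varphi(w))\leq\eta\}$. The complement of $\Omega$ has density at most $K_{k-1}\delta/\eta^2$, which we may assume to be smaller than $\min(1/4,\eps_0)$.

We now work in the projective unitary group. By Lemma \ref{lem:three},
\[
\varphi(u)\varphi(v)=\varphi(u+v)\qquad\text{whenever }u,v,u+v\in\Omega .
\]
As in the linearity test of \cite{BLR}, define $\Phi(u)=\varphi(u+v)\varphi(v)^{-1}$, where $v$ and $u+v$ lie in $\Omega$. This does not depend on $v$. Indeed, given two choices $v$ and $v'$, pick $v''$ such that $v''$, $u+v''$, $v''-v$ and $v''-v'$ lie in $\Omega$. Then both $v$ and $v'$ give the same value as $v''$. Choosing $v$ with $v,\,u'+v,\,u+u'+v\in\Omega$ shows that $\Phi(u+u')=\Phi(u)\Phi(u')$. Moreover, $\Phi=\varphi$ on $\Omega$, and $d(\Phi(w),U_w)\leq2\eta$ for all $w$.

Next we identify this projective representation. The commutators $[\Phi(u),\Phi(v)]$ form a scalar bicharacter, which differs from $\zeta^{\omega(u,v)}$ by at most $8\eta<1$ everywhere. A nontrivial character takes a value at distance at least $\sqrt3$ from $1$, so the two bicharacters agree. By the finite Stone--von Neumann theorem, there is a unitary $V$ with $\Phi(w)=VP_wV^*$ for all $w$.

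We have $VP_wV^*\in\C_{k-1}$ for $w\in\Omega$, and we claim that $V\in\C_k$. For $k\leq3$, the set of all $w$ with this property is a subgroup of density greater than $1/2$. For $k=4$, the claim is Theorem B.

Finally,
\begin{align*}
\delta_1(V^*U)&=\E_w\bigl(1-|\tau(\Phi(w)U_w^*)|^2\bigr)\leq\E_w\,d(\Phi(w),U_w)^2\\
&\leq K_{k-1}\delta+4\eta^2\cdot K_{k-1}\delta/\eta^2=5K_{k-1}\delta .
\end{align*}
By the case $k=1$, there is $Q\in\C_1$ with $d(U,VQ)^2\leq10K_{k-1}\delta$. Since $VQ\in\C_k$, the induction is complete.
\end{proof}

\section{The fourth level is testable}\label{sec:test}

Let $\mathcal F(U)=\max_{V\in\C_4}|\tau(V^*U)|^2$ be the fidelity of $U$ with the fourth level.

\begin{corollary}\label{cor:test}
There is a constant $L$ with the following property. For every $\eps>0$, a quantum algorithm with $O(1/\eps)$ queries to $U$ and $U^*$ distinguishes $\mathcal F(U)\geq1-\eps$ from $\mathcal F(U)\leq1-L\eps$ with probability at least $0.9$. It accepts every $U\in\C_4$ with certainty.
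\end{corollary}

\begin{proof}
We use the derivative test proposed in \cite{BGJ}. Choose $w_1,\dots,w_4$ uniformly at random. Apply $\partial_{w_4}\cdots\partial_{w_1}U$ to one half of a maximally entangled state, which takes $16$ queries. Then measure the projection onto that state. This round fails with probability exactly $\delta_4(U)$. By Theorem \ref{thm:main},
\[
K_4^{-1}\bigl(1-\mathcal F(U)\bigr)\leq\delta_4(U)\leq512\bigl(1-\mathcal F(U)\bigr).
\]
With $L=1024K_4$, the failure probability is at most $512\eps$ in the first case and at least $1024\eps$ in the second. Run $O(1/\eps)$ rounds, and accept if the proportion of failures is at most $768\eps$. Chernoff's bound gives the result.
\end{proof}

\section{Open problems}\label{sec:open}

Both halves of the proof are specific to the fourth level. Lemma \ref{lem:three} uses that $\C_3$ is invariant under multiplication by $\C_2$. Theorem B rests on the fact that adjacent frames normalize each other. The induction in Theorem \ref{thm:main} would continue to all levels if the following question had a positive answer.

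\begin{question}
Do Lemma \ref{lem:three} and Theorem B hold for every level of the hierarchy, with constants independent of $n$?
\end{question}

The constant for the third level in \cite{BBCDH} does not depend on $p$. In our argument, the dependence on $p$ enters through the inverses in Lemma \ref{lem:param}.

\begin{question}
Can the constant in Theorem A be chosen independently of $p$?
\end{question}

\end{document}
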